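\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\DKL}[2]{\mathrm{D}_{\mathrm{KL}}(#1\parallel #2)}

\title{Simpler Separations for External Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Minzer showed that the external information complexity of a total
Boolean function can be nearly the square of its amortized zero-error
communication complexity. We give a short proof from basic information
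inequalities. One construction yields both of their separations:
\begin{itemize}
\item A total function with external information complexity $\Omega(k)$ and
amortized zero-error communication $O(\sqrt{k\log k})$. The earlier bound was
$O(\sqrt{k}\log^2k)$.
\item An exponential gap between internal and external information complexity.
\end{itemize}
The amortized protocol is explicit and deterministic. The proof invokes neither
a compression theorem nor an earlier separation of information from
communication.
\end{abstract}

\section{Introduction}

This paper compares three costs of computing a two-party function $f(x,y)$ with
error $\eps$ on inputs drawn from a distribution $\mu$:
\begin{itemize}
\item $\CC_\mu[f,\eps]$, the expected number of bits that must be sent;
\item $\IC^{\sf external}_\mu[f,\eps]$, the information about the inputs that
must leak to someone watching the conversation;
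\item $\IC^{\sf internal}_\mu[f,\eps]$, the information that the players must
leak to one another.
\end{itemize}
Each is at least as large as the next. For positive error, Braverman and
Rao~\cite{BR} identified the last of them with the communication per copy needed
to solve many independent copies of $f$.

\paragraph{Amortized communication without error.}
Now require the protocol to be correct on every input, including those outside
the support of $\mu$. Braverman~\cite{Bra} conjectured that the cost per copy,
$\lim_{q\to\infty}\frac1q\CC_{\mu^q}[f^q,0]$, is then governed by external
information. Kol, Moran, Shpilka and Yehudayoff~\cite{KMSY} refuted a promise
version of the conjecture, and Braverman and Minzer~\cite{BM} refuted it for
total functions.

The proof in~\cite{BM} imports the upper and lower bounds for the bursting noise
function of Ganor, Kol and Raz~\cite{GKR}, the compression theorem
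of~\cite{BR}, a reduction to smooth protocols, and the lower bound for AND-OR
trees of Jayram, Kumar and Sivakumar~\cite{JKS}. To these it adds a martingale
analysis of stopped protocols, a decomposition into level-set rectangles, and a
hybrid argument.

\paragraph{Information versus communication.}
The bursting noise function was the first Boolean function shown to need
exponentially more communication than internal information. Rao and
Sinha~\cite{RS} found a simpler example, $k$-ary pointer jumping. Anshu,
Touchette, Yao and Yu~\cite{ATYY} analyzed that example by round elimination, and
Gao, Yao and Zhou~\cite{GYZ} recently used a variant of it to show that their
direct sum theorem is nearly tight. These separations concern communication, so
substituting them into~\cite{BM} would still leave the passage to external
information. We are not aware of an earlier simplification of~\cite{BM} itself.

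\subsection{Main results}

The first statement recovers \cite[Theorem 1.2]{BM}.

\begin{thm}\label{thm:exp}
Fix $0<\eps<1/2$. For every sufficiently large $k$, some function
$f\colon\{0,1\}^N\times\{0,1\}^N\to\{0,1\}$ and some distribution $\mu$ satisfy
\begin{enumerate}
\item $\IC^{\sf internal}_\mu[f,\eps]\le O(k)$,
\item $\IC^{\sf external}_\mu[f,\eps]\ge\Omega(2^k)$.
\end{enumerate}
\end{thm}

The second is our main goal. With $\eps=1/16$ it gives the main theorem of
Braverman and Minzer \cite[Theorem 1.3]{BM}, with an upper bound that is smaller
by a factor of $\log^{3/2}k$.

\begin{thm}\label{thm:main}
Fix $0<\eps<1/2$. For every sufficiently large $k$, some total function
$H\colon\{0,1\}^N\times\{0,1\}^N\to\{0,1\}$ and some distribution $\mathcal D$
satisfy
\begin{enumerate}
\item $\lim_{q\to\infty}\frac1q\CC_{\mathcal D^q}[H^q,0]\le O(\sqrt{k\log k})$,
\item $\IC^{\sf external}_{\mathcal D}[H,\eps]\ge\Omega(k)$.
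\end{enumerate}
\end{thm}

The constants in the lower bounds depend on $\eps$.

\subsection{Proof overview and discussion}

We keep the plan of~\cite{BM}. An AND-OR tree is hard to evaluate but has short
certificates. The input comes with a \emph{hint} that encodes a certificate. The
hint is cheap to read when many copies are solved together, and it is useless to
a protocol of low external information. The simplification lies in how the hint
is read and why it is useless.

\paragraph{Reading many hints.}
Our hint is a variant of the distribution of Rao and Sinha~\cite{RS}. The players
hold labelings of a tree of depth $n$. They can read the hint at a leaf, provided
that they take the correct turn $S$ at one hidden level. We make the two
labelings differ by exactly $(1,S)$ at that level. The players can then descend
in $n$ copies at once, exchanging only \emph{sums} of labels. The first
coordinate of the difference counts the copies that are at their hidden level. If
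the count is one, the second coordinate is the turn that this copy needs, and all
copies take it. Nobody has to learn which copy it was. If the count is larger,
the players halve the group and recurse, as in the tree algorithm for
multiple-access channels~\cite{Cap,TM}. This replaces both the noisy protocol
of~\cite{GKR} and the compression theorem of~\cite{BR}.

\paragraph{Hiding one hint.}
As in~\cite{BM}, we pass to a protocol whose likelihood ratios are bounded on all
inputs. We only need an upper bound on the ratios, and this can be arranged by
capping them from the root downwards. No smoothing or maximal inequality is
required. One inequality for products $a(x)b(y)$ then shows that the hint is
hidden. Its proof follows the outline of the fooling distribution argument
of~\cite{RS}, with a second moment estimate at the hidden level. The inequality
does not depend on the length of the hint, so a single tree carries the whole
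certificate and there is no hybrid argument.

\paragraph{Discussion.}
The argument for the AND-OR tree is that of~\cite{JKS}. We include it so that the
proof is complete. The gap in Theorem~\ref{thm:main} can be at most quadratic
\cite[Theorem 1.5]{BM}, and we do not know whether the remaining factor
$\sqrt{\log k}$ can be removed.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:hint} analyzes the
hint and derives Theorem~\ref{thm:exp}. Section~\ref{sec:main} proves
Theorem~\ref{thm:main} from the three lemmas of Section~\ref{sec:hint}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information theory}

Logarithms are in base $2$, and $z_+=\max(z,0)$. As in~\cite{BM}, all random
variables have finite support. Statistical distance is
$\SD(P,Q)=\sum_\omega(P(\omega)-Q(\omega))_+$. Besides the chain rule, we use the
following inequalities.

\begin{fact}\label{fact:info}
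\leavevmode
\begin{enumerate}
\item If $U=U_1\times\dots\times U_K$ and $Q$ has marginals $Q_1,\dots,Q_K$, then
$\sum_i\DKL{Q_i}{U_i}\le\DKL QU$. In particular,
$\sum_i\MI[M;Z_i]\le\MI[M;Z_1,\dots,Z_K]$ for independent $Z_1,\dots,Z_K$.
\item $\SD(P,Q)\le\sqrt{\DKL PQ/2}$.
\item $\MI[M;Z]\le\E_{z\sim Z}\,\DKL{M|_{Z=z}}{\eta}$ for every distribution
$\eta$, with equality when $\eta$ is the law of $M$.
\item If $Z$ is a uniform bit and $M|_{Z=z}\sim P_z$, then
$\|\sqrt{P_0}-\sqrt{P_1}\|_2^2\le2\,\MI[M;Z]$.
\end{enumerate}
\end{fact}

The first three items are textbook material~\cite{CT}. The fourth appears
in~\cite{BJKS}. It follows by applying the bound $2\sqrt{p(1-p)}$ on the entropy
of a $p$-biased bit to the law of $Z$ given $M$.

\subsection{Communication complexity}

A protocol $\Pi$ is a finite rooted tree whose leaves are labeled by outputs.
Each internal node belongs to a player, who picks a child at random according to
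a law determined by that player's input. The transcript $M$ is the leaf reached.
Public coins are announced by Alice at the root, so they are part of $M$. On
input $(x,y)$, the probability of a given leaf is a function of $x$ times a
function of $y$. This is the \emph{rectangle property}.

For $(X,Y)\sim\mu$, let $\Pi(\mu)$ denote the law of $M$, and put
\[
\MI^{\sf external}_\mu[\Pi]=\MI[M;X,Y],\qquad
\MI^{\sf internal}_\mu[\Pi]=\MI[M;X\mid Y]+\MI[M;Y\mid X].
\]
The two information complexities are the infima of these quantities over
protocols that err with probability at most $\eps$ under $\mu$. In
$\CC_{\mu^q}[f^q,0]$, the number of bits is averaged over $\mu^q$, but all $q$
answers must be correct on every input. This quantity is subadditive in $q$, so
the limit in Theorem~\ref{thm:main} exists.

We allow arbitrary finite input sets. To obtain a total function on bit strings,
encode the inputs in $\{0,1\}^N$ and treat every unused string as one fixed
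input.

\section{Internal versus external information}\label{sec:hint}

\paragraph{The hint distributions.}
Fix integers $\ell\ge4$ and $r\ge1$, and set
\[
n=2^\ell,\qquad K=\ell^2 .
\]
Consider the $K$-ary tree of depth $n$, whose vertices are the strings $z$ over
$\Z_K$ of length $|z|\le n$. A \emph{labeling} assigns an element of $\Z_K^2$ to
each internal vertex and an element of $\Z_2^r$ to each leaf.

For $w\in\Z_2^r$, a pair of labelings $(X,Y)\sim\mu_w$ is drawn as follows.
Choose a labeling $X$, a level $J\in\{0,\dots,n-1\}$ and a symbol $S\in\Z_K$,
uniformly and independently. A vertex $z$ with $|z|>J$ is \emph{good} if
$z_{J+1}=S$, and \emph{bad} otherwise. Define $Y$ by
\[
Y(z)-X(z)=
\begin{cases}
0&\text{if $|z|<J$, or $z$ is a good internal vertex},\\
(1,S)&\text{if $|z|=J$},\\
w&\text{if $z$ is a good leaf},\\
\text{a fresh uniform value}&\text{if $z$ is bad}.
\end{cases}
\]
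Observe that $Y$, like $X$, is uniform and independent of $(J,S)$.

We compare $\mu_w$ with a distribution $\rho$ that does not depend on $w$. Under
$\rho$, the labeling $X$ and the level $J$ are as above, $Y(z)=X(z)$ for $|z|<J$,
and all other labels of $Y$ are fresh and uniform.

\paragraph{Bounded protocols.}
The next definition is a one-sided form of the universal external information
of~\cite{BM}.

\begin{definition}
A protocol $\Pi$ is \emph{$L$-bounded} if there are a distribution $\eta$ on its
transcripts and functions $a_\pi,b_\pi$ with values in $[0,L]$ such that
\[
\Pr[\Pi(x,y)=\pi]=\eta(\pi)\,a_\pi(x)\,b_\pi(y)\qquad\text{for all }x,y,\pi .
\]
\end{definition}

Such a protocol remains $L$-bounded when part of each player's input is fixed. By
Fact~\ref{fact:info}(3), its external information is at most $2\log L$ under
every input distribution.

Both theorems rest on the following three lemmas.

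\begin{lemma}\label{lem:cap}
Let $f$ be any function and $\mu$ any input distribution. Suppose that $\Pi$
computes $f$ with error at most $\eps$ under $\mu$, and let
$I=\MI^{\sf external}_\mu[\Pi]$. For every $L>1$, some $L$-bounded protocol
computes $f$ with error at most $\eps+(I+2)/\log L$ under $\mu$.
\end{lemma}

\begin{lemma}\label{lem:hide}
For every $L$-bounded protocol $\Pi$ and every $w\in\Z_2^r$,
\[
\SD(\Pi(\mu_w),\Pi(\rho))\le\ell^{-1/2}+4L^2\,2^{-\ell/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:read}
There is a deterministic protocol, defined on all $n$-tuples of pairs of
labelings, with the following property. For all $w_1,\dots,w_n$, on inputs from
$\mu_{w_1}\times\dots\times\mu_{w_n}$, it outputs $(w_1,\dots,w_n)$ with
probability at least $1-n^{-2}$ and sends $O(n(r+\log\ell))$ bits in expectation.
\end{lemma}

Before proving the lemmas, we use them to obtain the exponential separation.

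\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $\ell=2^k$, $r=1$ and $\mu=\frac12(\mu_0+\mu_1)$. A pair in the support of
$\mu_w$ determines $J$ as the first level at which the labelings differ. It
therefore determines $S$, and then $w$. Let $f=w$ on this support and $f=0$
outside the support of $\mu$.

Put $L=2^{\ell/8}$. By Lemma~\ref{lem:hide}, the transcripts of an $L$-bounded
protocol under $\mu_0$ and $\mu_1$ are at distance $o(1)$, so its error is at
least $\frac12-o(1)$. Lemma~\ref{lem:cap} gives
$\IC^{\sf external}_\mu[f,\eps]\ge(\frac12-\eps-o(1))\ell/8-2=\Omega(2^k)$.

For the upper bound we use the standard embedding of~\cite{BBCR,BR}. The players
publicly choose a uniform $i\in[n]$ and use their input as the $i$th pair of
$(\vec X,\vec Y)\sim\mu^n$. They sample $X_{<i}$ and $Y_{>i}$ publicly. Alice
privately samples $X_{>i}$ given $Y_{>i}$, and Bob privately samples $Y_{<i}$
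given $X_{<i}$. They run the protocol of Lemma~\ref{lem:read}, with transcript
$M$, and output its $i$th answer. The error is at most $n^{-2}\le\eps$. Since
$X_i$ is independent of $Y_{<i}$ given $(X_{<i},Y_{\ge i})$, the information that
Bob gains is
\[
\frac1n\sum_i\MI[M;X_i\mid X_{<i},Y_{\ge i}]
\le\frac1n\sum_i\MI[M;X_i\mid X_{<i},\vec Y]
=\frac{\MI[M;\vec X\mid\vec Y]}{n}\le\frac{\E|M|}{n}=O(k).
\]
The same bound holds for Alice.
\end{proof}

\subsection{Step (a): capping the likelihood ratios}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $\eta(\tau)$ be the probability that $\Pi$ reaches the node $\tau$ under
$\mu$. We consider only nodes with $\eta(\tau)>0$, and write
$\eta(\tau'\mid\tau)=\eta(\tau')/\eta(\tau)$ when $\tau'$ is a child of $\tau$.
To each of Alice's edges $(\tau,\tau')$ attach the probability that she takes it
on input $x$, divided by $\eta(\tau'\mid\tau)$. Let $a_\tau(x)$ be the product of
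these ratios over her edges on the path to $\tau$, and define $b_\tau(y)$ in the
same way for Bob. Then $\Pr[\Pi(x,y)=\pi]=\eta(\pi)a_\pi(x)b_\pi(y)$. At every
internal node,
\begin{equation}\label{eq:super}
\sum_{\tau'}\eta(\tau'\mid\tau)\,a_{\tau'}(x)\le a_\tau(x),
\end{equation}
so $\sum_\pi\eta(\pi)a_\pi(x)\le1$. The same holds for $b$.

\emph{The ratios are rarely large.} Let $(X,Y)\sim\mu$, let $M$ be the
transcript, and put $A=a_M(X)$ and $B=b_M(Y)$. Both are positive almost surely,
and $\E\log(AB)=I$. Moreover,
$\E[1/B]\le\E\sum_\pi\eta(\pi)a_\pi(X)\le1$, and likewise $\E[1/A]\le1$. As
$(\log z)_+\le\log z+1/z$ for all $z>0$, we have
$\E[(\log A)_++(\log B)_+]\le I+2$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr[\max(A,B)>L]\le(I+2)/\log L.
\end{equation}

\emph{The new protocol.} Fix $x$ and omit it from the notation. Going down the
tree, we choose numbers
\[
a'_\tau\in[\min(a_\tau,L),\,L],
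\]
starting with $1$ at the root. At a node of Bob, every child inherits the value
$a'_\tau$. At a node of Alice, we choose the children's values so that
$\sum_{\tau'}\eta(\tau'\mid\tau)a'_{\tau'}=a'_\tau$. This is possible by the
intermediate value theorem: by~\eqref{eq:super} the smallest allowed values
average to at most $\min(a_\tau,L)\le a'_\tau$, and the largest average to
$L\ge a'_\tau$. Define $b'$ in the same way.

In the protocol $\Pi'$, Alice moves from $\tau$ to $\tau'$ with probability
$\eta(\tau'\mid\tau)a'_{\tau'}(x)/a'_\tau(x)$, and Bob does the same with $b'$.
(A node with $a'_\tau(x)=0$ is never reached on input $x$, and $a'$ vanishes below
it, so her move there is arbitrary.) The ratios telescope, and
$\Pr[\Pi'(x,y)=\pi]=\eta(\pi)a'_\pi(x)b'_\pi(y)$. Thus $\Pi'$ is $L$-bounded.
Every triple $(x,y,\pi)$ with $a_\pi(x),b_\pi(y)\le L$ is at least as likely
under $\Pi'$ as under $\Pi$. Sum over such triples with a correct output, and
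apply~\eqref{eq:tail}.
\end{proof}

\subsection{Step (b): bounded protocols cannot read a hint}

Set $\gamma=1/(2\sqrt\ell)$ and $\delta=n^{-1/2}=2^{-\ell/2}$.

\begin{claim}\label{claim:rect}
For all functions $a,b$ from labelings to $[0,1]$,
\[
\E_{\mu_w}[a(X)b(Y)]\ge(1-2\gamma)\,\E_\rho[a(X)b(Y)]-4\delta .
\]
\end{claim}

\begin{proof}
Draw $(X,Y,J,S)$ as in the definition of $\mu_w$. For $0\le j\le n$, let $A_j$ be
the average of $a$ over the labelings that agree with $X$ at depths less than
$j$. Let $A_*$ be the average of $a$ over the labelings that agree with $X$
outside the bad vertices. Define $B_j$ and $B_*$ from $b$ and $Y$ in the same
way. Both $A_J$ and $B_J$ are functions of $J$ and the common labels
$X_{<J}=Y_{<J}$. The labels of $X$ and $Y$ at bad vertices are independent and
uniform given everything else. Hence
\[
\E_\rho[ab]=\E[A_JB_J],\qquad\E_{\mu_w}[ab]=\E[A_*B_*].
\]
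Since all these quantities are non-negative,
\[
A_*B_*\ge\min(A_*,A_J)\min(B_*,B_J)
\ge A_JB_J-B_J(A_J-A_*)_+-A_J(B_J-B_*)_+ .
\]
We will show that
\begin{equation}\label{eq:loss}
\E[B_J(A_J-A_*)_+]\le\gamma\,\E[A_JB_J]+2\delta .
\end{equation}
The same argument bounds the other subtracted term, because $Y$ too is uniform
and independent of $(J,S)$. The claim then follows. To prove~\eqref{eq:loss}, we
pass from $A_J$ to $A_*$ through $A_{J+1}$.

\emph{The hidden level.} The sequence $A_0,\dots,A_n$ is a martingale with values
in $[0,1]$, and it is independent of $J$. Its increments are orthogonal, so
\begin{equation}\label{eq:level}
\E|A_{J+1}-A_J|\le\Big(\frac1n\sum_{j<n}\E[(A_{j+1}-A_j)^2]\Big)^{1/2}\le\delta .
\end{equation}

\emph{The good vertices.} We claim that
\begin{equation}\label{eq:good}
\E[(A_{J+1}-A_*)_+\mid J,X_{\le J}]\le\gamma A_{J+1}+\delta .
\end{equation}
Fix $J$ and $X_{\le J}$, which fixes $A_{J+1}$. If $A_{J+1}<\delta$, there is
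nothing to prove. Otherwise, let $U$ be the uniform law of the remaining labels
of $X$, and let $Q$ have density $a/A_{J+1}\le1/\delta$ with respect to $U$. Then
$\DKL QU\le\ell/2$. Divide the remaining vertices into $K$ blocks according to
the value $\sigma$ of $z_{J+1}$, and let $Q_\sigma,U_\sigma$ be the marginals on
block $\sigma$. The good vertices form block $S$, so $A_*/A_{J+1}$ is the density
of $Q_S$ with respect to $U_S$, evaluated at $X$. By
Fact~\ref{fact:info}(1,2) and concavity of the square root, the left side
of~\eqref{eq:good} equals
\[
\frac{A_{J+1}}K\sum_\sigma\SD(Q_\sigma,U_\sigma)
\le A_{J+1}\sqrt{\frac{\ell}{4K}}=\gamma A_{J+1}.
\]

Finally, $B_J\in[0,1]$ is determined by $(J,X_{<J})$, so
$\E[B_JA_{J+1}]=\E[B_JA_J]$. Multiplying~\eqref{eq:good} by $B_J$, taking
expectations and adding~\eqref{eq:level} gives~\eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
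Apply the claim to $a_\pi/L$ and $b_\pi/L$, and multiply by $L^2\eta(\pi)$. This
gives
\[
\Pr_\rho[M=\pi]-\Pr_{\mu_w}[M=\pi]\le2\gamma\Pr_\rho[M=\pi]+4\delta L^2\eta(\pi).
\]
Sum over the transcripts for which the left side is positive.
\end{proof}

\subsection{Step (c): reading $n$ hints together}

\begin{proof}[Proof of Lemma~\ref{lem:read}]
Let $(x_i,y_i)$, for $i\in[n]$, be the inputs. For each copy $i$ the players
maintain a common vertex $z^i$, initially the root. In each round
$j=0,\dots,n-1$ they call the following procedure on the interval $T=[n]$.
\begin{quote}
$\mathsf{Advance}(T)$: Alice sends $\sum_{i\in T}x_i(z^i)$ and Bob sends
$\sum_{i\in T}y_i(z^i)$. Let $(c,\sigma)\in\Z_K^2$ be Bob's sum minus Alice's. If
$c\in\{0,1\}$ or $|T|=1$, append $\sigma$ to $z^i$ for every $i\in T$. Otherwise,
call $\mathsf{Advance}$ on each half of $T$.
\end{quote}
On any input, a round makes fewer than $2n$ calls and moves every $z^i$ down one
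level. After the last round the players exchange the leaf labels and output
$y_i(z^i)-x_i(z^i)$ for each $i$.

\emph{Correctness.} Let $J_i$ and $S_i$ be the level and symbol of copy $i$. Call
copy $i$ \emph{active} in round $J_i$. Let $G$ be the event that every round has
fewer than $K$ active copies. Since $K!\ge2^{K-1}\ge n^3$,
\[
\Pr[\text{not }G]\le n\binom nKn^{-K}\le n/K!\le n^{-2}.
\]
We show by induction on the rounds that, when $G$ holds, no $z^i$ is ever bad. If
none is bad at the start of a round, then $y_i(z^i)-x_i(z^i)$ equals $(1,S_i)$
for the active copies and $0$ for the rest. In each call, $c$ is therefore the
number of active copies in $T$, as that number is less than $K$. So when an
active copy $i$ moves, it is the only active copy in $T$, and $\sigma=S_i$. It
enters a good vertex. A copy that is not active cannot enter a bad vertex,
whichever symbol is appended. Thus every copy ends at a good leaf, and the output
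is $(w_1,\dots,w_n)$.

\emph{Expected communication.} When $G$ holds, an interval is split only if it
contains two active copies. There are $2^d$ dyadic intervals of length $n/2^d$.
In a given round, each contains two active copies with probability at most
$\binom{n/2^d}2n^{-2}\le4^{-d}/2$. The expected number of such intervals is thus
at most $\sum_{d\ge0}2^{-d}/2=1$. Every split adds two calls, so the expected
number of calls over all rounds is at most
$3n+2n^2\Pr[\text{not }G]\le3n+2$. A call costs $O(\log\ell)$ bits, and the leaf
labels cost $2nr$ bits.
\end{proof}

\section{Amortized zero-error communication versus external information}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. Its two items are Lemmas~\ref{lem:upper}
and~\ref{lem:lower}.

\subsection{The construction}

\subsubsection{The AND-OR tree}

Let $s=\lceil\sqrt{k/\log k}\rceil$ and $t=\lceil\sqrt{k\log k}\rceil+1$, so that
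$s(t-1)\ge k$. For matrices $u,v\in\{0,1\}^{s\times t}$ put
\[
h(u,v)=\bigwedge_{i\le s}\ \bigvee_{j\le t}(u_{ij}\wedge v_{ij}).
\]
A certificate for $h=1$ names one cell in each row where both players hold $1$. A
certificate for $h=0$ names a row and, for each of its cells, a player who holds
$0$ there. Each player can check their own part of a certificate without
communication. Encode certificates by strings of length
$r=O(s\log t+t)=O(\sqrt{k\log k})$, and fix a valid certificate
$w(u,v)\in\Z_2^r$ for every input.

For $\alpha,\beta\in\{0,1\}^2$, define a distribution $\nu_{\alpha,\beta}$ on
$(u,v)$ in three steps.
\begin{enumerate}
\item Give every cell $d$ a uniform owner $O_d\in\{\text{Alice},\text{Bob}\}$ and
a uniform bit $Z_d$, all independent. The owner holds $Z_d$ in this cell, and the
other player holds $0$.
\item Choose a uniform row and a uniform ordered pair $(c,c')$ of distinct cells
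in it. Overwrite Alice's entries in $(c,c')$ by $\alpha$ and Bob's by $\beta$.
\item In each other row, \emph{plant} a uniform cell, meaning that both players'
entries there are set to $1$.
\end{enumerate}
Then $h=1$ under $\nu_{10,10}$ and $h=0$ under $\nu_{10,01}$. Let
$\nu=\frac12(\nu_{10,10}+\nu_{10,01})$.

\subsubsection{Adding the hint}

Use the hint distributions with this $r$ and with $\ell=k$, so that $n=2^k$.
Alice holds a matrix $u$ and a labeling $x$, and Bob holds a matrix $v$ and a
labeling $y$. Define the total function
\[
H((u,x),(v,y))=h(u,v).
\]
To sample from $\mathcal D$, draw $(u,v)\sim\nu$ and then
$(x,y)\sim\mu_{w(u,v)}$.

\subsection{The amortized protocol}

\begin{lemma}\label{lem:upper}
$\lim_{q\to\infty}\frac1q\CC_{\mathcal D^q}[H^q,0]\le O(\sqrt{k\log k})$.
\end{lemma}

\begin{proof}
Given $n$ copies, the players run the protocol of Lemma~\ref{lem:read} on the
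labelings and obtain one string for each copy. Each player then sends one bit per
copy, saying whether the string is a certificate that agrees with that player's
matrix. If both say yes, they output the certified value. Otherwise Alice sends
$u$ and Bob announces $h(u,v)$. This is correct on every input.

Under $\mathcal D^n$, conditioned on the matrices, the labelings have law
$\prod_i\mu_{w(u_i,v_i)}$. So some matrix is sent with probability at most
$n^{-2}$, and the expected cost per copy is at most
\[
O(r+\log k)+2+(st+1)n^{-2}=O(\sqrt{k\log k}).
\]
Split $q$ copies into batches of $n$, and solve the fewer than $n$ leftover
copies by sending the matrices. The cost of the leftover copies is bounded
independently of $q$.
\end{proof}

\subsection{The lower bound on external information}

\subsubsection{The AND-OR tree without a hint}

The following is the argument of Jayram, Kumar and Sivakumar~\cite{JKS}, built on
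the cut-and-paste method of~\cite{BJKS}, in the distributional form that we need.

\begin{lemma}\label{lem:tribes}
If a protocol has external information at most $\theta k$ under every input
distribution, then its error in computing $h$ under $\nu$ is at least
$\frac12-8\theta$.
\end{lemma}

\begin{proof}
Let $R$ record the pair $(c,c')$, the owners of all other cells, and the planted
cells of the other rows. With $M$ the transcript, define the unit vector
\[
\psi_{\alpha,\beta}(e,\pi)=\Big(\Pr_{\nu_{\alpha,\beta}}[R=e,\ M=\pi]\Big)^{1/2}.
\]
The law of $R$ does not depend on $\alpha,\beta$. Given $R=e$, the two matrices
are independent, the law of Alice's does not depend on $\beta$, and the law of
Bob's does not depend on $\alpha$. The rectangle property therefore gives the
pointwise identity
\begin{equation}\label{eq:paste}
\psi_{\alpha,\beta}\,\psi_{\alpha',\beta'}=\psi_{\alpha,\beta'}\,\psi_{\alpha',\beta}.
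\end{equation}

Apply the information bound to the distribution obtained by performing step~1 and
then planting a uniform cell in \emph{every} row. Let $P$ be the set of planted
cells. Let $c'$ be uniform among the $s(t-1)\ge k$ other cells, and let $c$ be
the planted cell in its row. This produces $R$ with the same law as before. The
input is a function of $(O,P,Z)$, so by Fact~\ref{fact:info}(1),
\[
\theta k\ge\MI[M;Z\mid O,P]\ge k\,\MI[M;Z_{c'}\mid O,P,c']
=k\,\MI[R,M;Z_{c'}\mid O_{c'}].
\]
The equality holds because $O_c$ has no effect on the input and $R$ is
independent of $(Z_{c'},O_{c'})$. If $Z_{c'}=0$, the entries in $(c,c')$ are
$(\alpha,\beta)=(10,10)$. If $Z_{c'}=1$, they are $(11,10)$ or $(10,11)$,
according to the owner of $c'$. Hence Fact~\ref{fact:info}(4) yields
\[
\|\psi_{10,10}-\psi_{11,10}\|^2+\|\psi_{10,10}-\psi_{10,11}\|^2\le4\theta,
\]
and so $\|\psi_{11,10}-\psi_{10,11}\|^2\le8\theta$. The distance between unit
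vectors is determined by their inner product. Thus~\eqref{eq:paste} gives
$\|\psi_{11,11}-\psi_{10,10}\|^2\le8\theta$. Exchanging the roles of $c$ and $c'$
gives $\|\psi_{11,11}-\psi_{01,01}\|^2\le8\theta$. Therefore
\[
\|\psi_{10,10}-\psi_{01,01}\|^2\le32\theta .
\]

By~\eqref{eq:paste} once more, we have pointwise
\[
\psi_{10,10}^2+\psi_{01,01}^2-(\psi_{10,10}-\psi_{01,01})^2
=2\,\psi_{10,01}\,\psi_{01,10}\le\psi_{10,01}^2+\psi_{01,10}^2 .
\]
Let $p_1$ be the probability of output $1$ under $\nu_{10,10}=\nu_{01,01}$, and
let $p_0$ be that under $\nu_{10,01}=\nu_{01,10}$. Summing the last display over
all $e$ and all $\pi$ with output $1$ gives $2p_1-32\theta\le2p_0$. The error
under $\nu$ is $\frac12(1-p_1+p_0)\ge\frac12-8\theta$.
\end{proof}

\subsubsection{Removing the hint}

\begin{lemma}\label{lem:lower}
For every fixed $0<\eps<1/2$, we have
$\IC^{\sf external}_{\mathcal D}[H,\eps]\ge\Omega(k)$.
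\end{lemma}

\begin{proof}
Put $\kappa=\frac12-\eps$ and $L=2^{\kappa k/32}$. Suppose that a protocol
computes $H$ with error at most $\eps$ and external information $I$ under
$\mathcal D$. Lemma~\ref{lem:cap} gives an $L$-bounded protocol with error at
most $\eps+(I+2)/\log L$.

For each fixed $(u,v)$, this is an $L$-bounded protocol on the labelings, and the
correct answer does not depend on them. By Lemma~\ref{lem:hide}, drawing the
labelings from $\rho$ instead of $\mu_{w(u,v)}$ raises the error by at most
$k^{-1/2}+4L^22^{-k/2}=o(1)$. The labelings are now independent of $(u,v)$, so we
can fix them without raising the error further.

What remains is an $L$-bounded protocol for $h$. Its external information is at
most $2\log L=\kappa k/16$ under every distribution, so Lemma~\ref{lem:tribes}
gives
\[
\eps+\frac{I+2}{\log L}+o(1)\ \ge\ \frac12-\frac\kappa2 .
\]
Hence $I\ge(\kappa^2/64-o(1))\,k$.
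\end{proof}

\end{document}
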